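\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Band-Edge Localization for Random Vector Potentials]
{A Short Proof of Band-Edge Localization\\ for Random Vector Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghribi, Hislop, and Klopp that a
weak Anderson-type vector potential produces localization at the internal
band edges of a periodic magnetic Schr\"odinger operator. One
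deterministic inequality, a consequence of Parseval's identity, locates
the band edges and yields both the initial length-scale estimate and the
Wegner estimate. Lifshitz tails are not used.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The eigenvalues of a Schr\"odinger operator are not monotone functions of
its vector potential. This is the main obstacle to proving localization
when the vector potential is the only source of disorder. In this paper
we show that, near a suitable band edge, the failure of monotonicity is
bounded by the energy measured from the edge, and that this fact supplies
both inputs of the multiscale analysis. The operators are
\begin{equation}\label{model}
H_\omega(\lambda)=(i\nabla+A_0+\lambda A_\omega)^2+V_0,\qquad
A_\omega(x)=\sum_{j\in\Z^d}\omega_j\,u(x-j),
\end{equation}
on $L^2(\R^d)$. The $\omega_j$ are independent and identically
distributed, and $\lambda>0$ is small.

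Ghribi, Hislop, and Klopp \cite{GHK} proved localization at the internal
band edges of \eqref{model}. Their proof feeds three substantial results
into the multiscale analysis. The first is Ghribi's theorem \cite{G} on
internal Lifshitz tails for the integrated density of states (IDS). The
second is a theorem of Klopp and Wolff \cite{KW} that transfers such
tails to finite volume. The third is the Wegner estimate of Hislop and
Klopp \cite{HK}, which rests on a Feshbach reduction and a dilation
vector field.

Among later works, Ueki \cite{U} extended the method of \cite{HK} to
long-range and unbounded vector potentials. Erd\H{o}s and Hasler
\cite{EH} obtained band-edge localization for a different model, in which
the stationary random object is the magnetic field. Borisov, T\"aufer,
and Veseli\'c \cite{BTV} treated general weak non-monotone perturbations
at the bottom of the spectrum. Seelmann and T\"aufer \cite{ST} proved
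localization at internal band edges without Lifshitz tails, for scalar
potentials of one sign. We know of no proof of the theorem of \cite{GHK}
other than the original one.

The basic hypotheses are as follows.

\begin{enumerate}
\item[(H1)] The potentials $A_0$ and $V_0$ are real, bounded, and
$\Z^d$-periodic, and $C_0^\infty(\R^d)$ is a core for
$H_0=(i\nabla+A_0)^2+V_0$. There are points $E_-<E_+$ of $\sigma(H_0)$
with no spectrum between them.
\item[(H2)] The single-site potential $u$ belongs to $C_0^1(\R^d;\R^d)$.
\item[(H3)] The variable $\omega_0$ has an absolutely continuous density
$\rho$, and $-1\le\min\supp\rho<0<\max\supp\rho\le1$.
\end{enumerate}

By ergodicity, the spectrum of $H_\omega(\lambda)$ and its components are
almost surely equal to fixed sets $\Sigma(\lambda)$ and
$\Sigma_X(\lambda)$, $X=pp,ac,sc$. The bounds \eqref{basic} below and a
Neumann series show that $\Sigma(\lambda)$ misses
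$(E_-+C\lambda,E_+-C\lambda)$. For small $\lambda$, let
$(E_-(\lambda),E_+(\lambda))$ be the gap of $\Sigma(\lambda)$ containing
this interval.

\begin{thm}[Ghribi, Hislop, and Klopp]\label{main}
Assume (H1)--(H3), and assume conditions (H4), (H5), and (Gh) of section
\ref{edge} at both edges $E_\pm$. Then there is $\lambda_0>0$ with the
following property. For each $\lambda\in(0,\lambda_0]$ there is
$\eta(\lambda)>0$ such that the set
\[
I(\lambda)=[E_-(\lambda)-\eta(\lambda),E_-(\lambda)]\cup
[E_+(\lambda),E_+(\lambda)+\eta(\lambda)]
\]
is contained in $(E_-,E_+)$ and satisfies
\[
\Sigma(\lambda)\cap I(\lambda)=\Sigma_{pp}(\lambda)\cap I(\lambda),\qquad
\Sigma_{ac}(\lambda)\cap I(\lambda)=\Sigma_{sc}(\lambda)\cap I(\lambda)
=\emptyset .
\]
Almost surely, all eigenfunctions with eigenvalue in $I(\lambda)$ decay
exponentially.
\end{thm}

We use none of the three results named above. They are replaced by the
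inequality of Theorem \ref{key}, from which we deduce the initial
estimate in section \ref{initial} and the Wegner estimate in section
\ref{wegner}. Apart from textbook facts, we quote only the
model-independent multiscale analysis, on which \cite{GHK} also relies.
It is stated, and its hypotheses are verified, in section
\ref{localization}. We do not recover the Lifshitz exponent of \cite{G}
or the H\"older continuity of the IDS of \cite{HK}. Neither is part of
Theorem \ref{main}.

Several ideas are borrowed. The use of Floquet theory to compare a band
edge with a monotone lattice model is due to Klopp \cite{Klo}, and it was
carried over to non-monotone models at weak disorder by Ghribi \cite{G}
and by Ghribi and Klopp \cite{GhK}. Theorem \ref{key} is a one-sided,
finite-volume version of that idea. Obtaining the initial estimate from a
dense set of favorable sites follows \cite{ST}; see also \cite{BK}.
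Shifting all coupling constants at once is Wegner's argument \cite{W},
used for sign-changing potentials by Veseli\'c \cite{V}. Our contribution
is to state the comparison for the derivatives of the quadratic form with
respect to the coupling constants. In that form it has a short proof and
serves for both estimates.

\section{Approximate Monotonicity at a Band Edge}\label{edge}

For a bounded real sequence $q=(q_j)_{j\in\Z^d}$, put
\[
D_q=i\nabla+A_0+\sum_jq_j\,u(\cdot-j),\qquad
h_q[\psi]=\int|D_q\psi|^2+V_0|\psi|^2 .
\]
Let $H(q)$ be the operator of the form $h_q$ on $W^{1,2}$, so that
$H_\omega(\lambda)=H(\lambda\omega)$. A real number $s$ also denotes the
constant sequence with value $s$. Sequences indexed by
$\Z_L^d=\Z^d/L\Z^d$, and functions on the torus $\T_L=\R^d/L\Z^d$, are
identified with their periodic extensions. For $q$ indexed by $\Z_L^d$,
we write $H_L(q)$ for the corresponding operator on $L^2(\T_L)$, and keep
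the notation $h_q$ for its form. The positive constants $c,C$ may change
from line to line, and depend only on the data in (H1)--(H3).

For $\|q\|_\infty,\|q'\|_\infty\le1$, expanding the squares gives
\begin{equation}\label{basic}
\begin{split}
\|(H(q)-H(q'))\psi\|&\le C\|q-q'\|_\infty\|\psi\|_{W^{1,2}},\\
\|\psi\|_{W^{1,2}}^2&\le 2h_q[\psi]+C\|\psi\|^2 .
\end{split}
\end{equation}
The same bounds hold on the tori and on the Floquet fibers. By the
Kato--Rellich theorem, $C_0^\infty(\R^d)$ is a core for each $H(q)$.

Let $E_1(\theta,s)\le E_2(\theta,s)\le\cdots$, for
$\theta\in\R^d/2\pi\Z^d$, be the Floquet eigenvalues of the periodic
operator $H(s)$. The eigenfunctions $\phi_n(\theta,s)$ are orthonormal on
the unit cell and satisfy $\phi_n(x+j)=e^{ij\cdot\theta}\phi_n(x)$. After
conjugation by $e^{i\theta\cdot x}$, the fiber forms have a fixed domain
and are polynomials in $(\theta,s)$. Hence the $E_n$ are continuous. Near
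a point where $E_n$ is simple it is real analytic, and $\phi_n$ can be
chosen smooth with values in $W^{1,2}_{\rm loc}$ \cite[Chapter VII]{Ka}.

From now on we fix one of the edges $E_\pm$. Upper signs refer to $E_+$
and lower signs to $E_-$. Let
$N_0(E)=(2\pi)^{-d}\sum_n|\{\theta:E_n(\theta,0)\le E\}|$ be the IDS of
$H_0$.

\begin{enumerate}
\item[(H4)] Only one Floquet eigenvalue, $E_{n_0}(\cdot,0)$, takes the
value $E_\pm$.
\item[(H5)] $\displaystyle\lim_{\delta\to0^+}
\frac{\log|N_0(E_\pm\pm\delta)-N_0(E_\pm)|}{\log\delta}=\frac d2$.
\end{enumerate}

\noindent
(In \cite{GHK} the denominator is misprinted as $\delta$.) The following
consequence is well known, cf.\ \cite{Klo}.

\begin{lemma}\label{hessian}
The set $Z=\{\theta:E_{n_0}(\theta,0)=E_\pm\}$ consists of finitely many
points $\theta_1,\dots,\theta_m$, and the Hessian of
$\pm E_{n_0}(\cdot,0)$ is positive definite at each of them.
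\end{lemma}

\begin{proof}
By (H4), $E_{n_0}$ is analytic near $Z$, and the other bands stay away
from $E_\pm$. If $Z$ had positive measure, analyticity would make
$E_{n_0}(\cdot,0)$ constant, contradicting (H5). So $Z$ is a null set.
Its points are minima of $\pm E_{n_0}(\cdot,0)$. If one of them were
degenerate, we would have $|E_{n_0}-E_\pm|\le C(|\xi_1|^3+|\xi'|^2)$ in
suitable orthogonal coordinates $(\xi_1,\xi')$ centered there. The
increment of $N_0$ would then be at least $c\delta^{d/2-1/6}$, again
contradicting (H5). Nondegenerate minima are isolated, so $Z$ is finite.
\end{proof}

With $\phi^k=\phi_{n_0}(\theta_k,0)$, Ghribi's condition reads as
follows.

\begin{enumerate}
\item[(Gh)] The Hermitian $m\times m$ matrix
\[
M_{kk'}=\int_{\supp u}
\bigl((u\cdot i\nabla+i\nabla\cdot u+2u\cdot A_0)\phi^k\bigr)\,
\overline{\phi^{k'}}\,dx
\]
is definite.
\end{enumerate}

\noindent
In \cite{GHK} this integral is written over the unit cell, where $u$ is
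taken to be supported (see sections 3 and 6 there). The condition above
is the same in that case, and it also allows overlapping supports.
Replacing $(u,\omega)$ by $(-u,-\omega)$ if necessary, we assume $M>0$.

Let $E_*(s)$ be the minimum of $E_{n_0}(\cdot,s)$ for the upper sign, and
its maximum for the lower sign. Thus $E_*(0)=E_\pm$. The energy of
$\psi\in W^{1,2}(\T_L)$ measured from this edge is
\[
K_s[\psi]=\bigl\|\,|H_L(s)-E_*(s)|^{1/2}\psi\bigr\|^2 .
\]
Write $\partial_j=\partial/\partial q_j$ for $j\in\Z_L^d$, and
$e_1=(1,0,\dots,0)$.

\begin{thm}\label{key}
There is $\varepsilon\in(0,1]$ with the following property. For
$|s|\le\varepsilon$, $L\ge1$, and $\psi\in W^{1,2}(\T_L)$, there are
numbers $g_j\ge0$, $j\in\Z_L^d$, such that
\begin{equation}\label{envelope}
\|\psi\|^2\le\sum_jg_j^2+CK_s[\psi],\qquad
\sum_j(g_{j+e_1}-g_j)^2\le CK_s[\psi],
\end{equation}
and, whenever $\|q\|_\infty\le\varepsilon$ and all $t_j\ge0$,
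\begin{equation}\label{monotone}
\sum_jt_j\,\partial_jh_q[\psi]\ \ge\
c\sum_jt_jg_j^2-C\|t\|_\infty K_s[\psi].
\end{equation}
\end{thm}

The idea is that, near each site, $\psi$ is a combination of the $m$ edge
eigenfunctions plus an error. Condition (Gh) applies to the combination,
and $K_s[\psi]$ bounds the sum of the squared errors.

\begin{proof}
1. By Lemma \ref{hessian}, there are disjoint closed balls $B_k$ centered
at the $\theta_k$ on which, for small $s$, the eigenvalue $E_{n_0}$ is
simple, $\phi_{n_0}$ is smooth, and $\pm E_{n_0}(\cdot,s)$ is uniformly
convex. Let $\theta_k(s)$ minimize the last function on $B_k$. Then
$\theta_k(s)\to\theta_k$ as $s\to0$, and
\begin{equation}\label{near}
|E_{n_0}(\theta,s)-E_*(s)|\ge c|\theta-\theta_k(s)|^2,
\qquad\theta\in B_k .
\end{equation}
Call $(n,\theta)$ \emph{remote} unless $n=n_0$ and
$\theta\in\bigcup_kB_k$. By (H4) and continuity, the remote eigenvalues
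stay a fixed distance from $E_*(s)$ for small $s$. Therefore
\begin{equation}\label{remote}
|E_n(\theta,s)-E_*(s)|\ge c\,(1+|E_n(\theta,s)|),
\qquad(n,\theta)\text{ remote}.
\end{equation}

\noindent
2. Expand $\psi=L^{-d/2}\sum_{\theta,n}a_n(\theta)\phi_n(\theta,s)$,
where $\theta$ runs over $(2\pi/L)\Z_L^d$. Then
\[
\|\psi\|^2=\sum_{\theta,n}|a_n(\theta)|^2,\qquad
K_s[\psi]=\sum_{\theta,n}|E_n(\theta,s)-E_*(s)|\,|a_n(\theta)|^2 .
\]
Define
\[
f_k(j)=L^{-d/2}\sum_{\theta\in B_k}e^{ij\cdot\theta}a_{n_0}(\theta),
\qquad g_j=\Bigl(\sum_{k=1}^m|f_k(j)|^2\Bigr)^{1/2}.
\]
By Parseval's identity, $\|\psi\|^2-\sum_jg_j^2$ is the sum of
$|a_n(\theta)|^2$ over the remote pairs. So \eqref{remote} gives the
first bound in \eqref{envelope}. The triangle inequality in $\C^m$,
Parseval's identity, and \eqref{near} give the second:
\begin{align*}
\sum_j(g_{j+e_1}-g_j)^2
&\le\sum_{j,k}\bigl|f_k(j+e_1)-e^{ie_1\cdot\theta_k(s)}f_k(j)\bigr|^2\\
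&\le\sum_k\sum_{\theta\in B_k}|\theta-\theta_k(s)|^2|a_{n_0}(\theta)|^2
\le CK_s[\psi].
\end{align*}

\noindent
3. Fix an open cube $Q\supset\supp u$, and let $\|\cdot\|_Q$ be the norm
of $W^{1,2}(Q)$. Put $\phi^k_s=\phi_{n_0}(\theta_k(s),s)$, and define
$r_j$ on $Q$ by
\begin{equation}\label{split}
\psi(\cdot+j)=\sum_kf_k(j)\,\phi^k_s+r_j .
\end{equation}
Then $r_j=L^{-d/2}\sum_\theta e^{ij\cdot\theta}\hat r_\theta$, where
\[
\hat r_\theta=\sum_{n:\,(n,\theta)\text{ remote}}
a_n(\theta)\phi_n(\theta,s)
+\sum_k\chi_{B_k}(\theta)\,a_{n_0}(\theta)
\bigl(\phi_{n_0}(\theta,s)-\phi_s^k\bigr).
\]
The first sum is quasi-periodic, so by \eqref{basic} its squared norm in
$W^{1,2}(Q)$ is at most $C\sum(1+|E_n(\theta,s)|)|a_n(\theta)|^2$, summed
over the same $n$. In the second sum,
$\|\phi_{n_0}(\theta,s)-\phi^k_s\|_Q\le C|\theta-\theta_k(s)|$. Now
Parseval's identity with values in $W^{1,2}(Q)$, together with
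\eqref{near} and \eqref{remote}, gives
\begin{equation}\label{errors}
\sum_j\|r_j\|_Q^2=\sum_\theta\|\hat r_\theta\|_Q^2\le CK_s[\psi].
\end{equation}

\noindent
4. Differentiating $h_q$ gives
\[
\partial_jh_q[\psi]=J_{q(\cdot+j)}[\psi(\cdot+j)],\qquad
J_q[\varphi]=2\re\int_Q\overline\varphi\;u\cdot D_q\varphi .
\]
The Hermitian forms $J_q$ are uniformly bounded on $W^{1,2}(Q)$, and
$J_q-J_0$ has norm $O(\|q\|_\infty)$. The matrix of $J_0$ on
$\phi^1,\dots,\phi^m$ is $M>0$, and $\phi^k_s\to\phi^k$ as $s\to0$.
Hence, for small $\varepsilon$, we have
$J_q[\sum_kz_k\phi^k_s]\ge2c|z|^2$ for all $z\in\C^m$ and all
$\|q\|_\infty\le\varepsilon$. By \eqref{split},
\[
\partial_jh_q[\psi]\ge2cg_j^2-Cg_j\|r_j\|_Q-C\|r_j\|_Q^2
\ge cg_j^2-C'\|r_j\|_Q^2 .
\]
Multiply by $t_j$, sum over $j$, and use \eqref{errors}.
\end{proof}

\section{The Initial Length-Scale Estimate}\label{initial}

Let $\alpha=\min\supp\rho$ for the upper sign and $\alpha=\max\supp\rho$
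for the lower sign. In this section $\lambda>0$ is sufficiently small,
$s=\lambda\alpha$, and $E_*=E_*(s)$. Call a site $j$ \emph{good} if
$\alpha\omega_j\le0$. By (H3), a site fails to be good with some
probability $p<1$. Call $\omega$ \emph{$\ell$-dense} if every row
$j,j+e_1,\dots,j+(\ell-1)e_1$ contains a good site.

\begin{lemma}\label{gap}
There is $\gamma>0$, independent of $\lambda$ and $L$, such that for
every $\omega\in(\supp\rho)^{\Z_L^d}$ the operator $H_L(\lambda\omega)$
has no eigenvalue $E$ with
\begin{equation}\label{window}
-\gamma<\pm(E-E_*)<\delta .
\end{equation}
Here $\delta=0$ in general, and $\delta=c\lambda\ell^{-2}$ if $\omega$ is
$\ell$-dense.
\end{lemma}

\begin{proof}
1. Write $\lambda\omega=s\pm t$. Then $0\le t_j\le2\lambda$, and
$t_j\ge\lambda|\alpha|$ at good sites. Since $h_q[\psi]$ is a quadratic
polynomial in $q$,
\[
F[\psi]:=\pm\bigl(h_{\lambda\omega}[\psi]-E_*\|\psi\|^2\bigr)
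=\pm\bigl(h_s[\psi]-E_*\|\psi\|^2\bigr)+\sum_jt_j\,\partial_jh_q[\psi],
\]
where $q=(s+\lambda\omega)/2$. Let $P$ be the spectral projection of
$\pm(H_L(s)-E_*)$ for $[0,\infty)$. If $P\psi=\psi$, the first term on
the right is $K_s[\psi]$. For small $\lambda$ it absorbs the error in
\eqref{monotone}, and so
\begin{equation}\label{positive}
F[\psi]\ge\tfrac12K_s[\psi]+c\lambda\sum_{j\text{ good}}g_j^2
\qquad(P\psi=\psi).
\end{equation}
If $P\psi=0$, that term is $-K_s[\psi]$. In this case only remote pairs
occur in $\psi$, so $\|\psi\|^2_{W^{1,2}}\le CK_s[\psi]$. By
\eqref{basic},
\begin{equation}\label{negative}
F[\psi]\le-(1-C\lambda)K_s[\psi]\le-\gamma\|\psi\|^2\qquad(P\psi=0).
\end{equation}

\noindent
2. We claim that $F[\psi]\ge\delta\|\psi\|^2$ if $P\psi=\psi$. For
$\delta=0$ this follows from \eqref{positive}. If $\omega$ is
$\ell$-dense, choose a good site $j'$ in the row starting at $j$. Then
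\[
g_j^2\le2g_{j'}^2+2\ell\sum_{n=0}^{\ell-1}
(g_{j+(n+1)e_1}-g_{j+ne_1})^2 .
\]
Each good site is chosen at most $\ell$ times. Summing over $j$ and using
\eqref{envelope} and \eqref{positive}, we obtain the claim:
\[
\|\psi\|^2\le C\ell^2\Bigl(K_s[\psi]+\sum_{j\text{ good}}g_j^2\Bigr)
\le C\ell^2\lambda^{-1}F[\psi].
\]

\noindent
3. We finish with a standard argument for spectral gaps, cf.\ \cite{GS}.
Suppose that $H_L(\lambda\omega)\psi=E\psi$ with $E$ as in
\eqref{window}. Put $\psi_1=P\psi$ and $\psi_2=\psi-\psi_1$, and let $G$
be the form of $\pm(H_L(\lambda\omega)-E)$. Then
\[
0=\re G(\psi_1-\psi_2,\psi_1+\psi_2)=G[\psi_1]-G[\psi_2].
\]
By step 2 and \eqref{negative}, $G$ is positive definite on the range of
$P$ and negative definite on its kernel. Hence $\psi=0$.
\end{proof}

\begin{cor}\label{location}
For small $\lambda>0$, we have $E_\pm(\lambda)=E_*\in(E_-,E_+)$.
\end{cor}

\begin{proof}
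Let $E$ lie in the interval \eqref{window} with $\delta=0$, at distance
$\beta>0$ from its endpoints. A function $\varphi\in C_0^\infty(\R^d)$
and the variables $\omega_j$ that act on it can be placed on a large
torus. Lemma \ref{gap} then gives
$\|(H_\omega(\lambda)-E)\varphi\|\ge\beta\|\varphi\|$, so
$E\notin\Sigma(\lambda)$. Since $E_*\to E_\pm$ as $\lambda\to0$, this
interval overlaps $(E_-+C\lambda,E_+-C\lambda)$.

On the other hand, $H(s)$ has approximate eigenfunctions in
$C_0^\infty(\R^d)$ at $E_*$. With positive probability, the finitely many
$\omega_j$ that act on one of them are as close to $\alpha$ as we wish.
Thus $E_*\in\Sigma(\lambda)$, and $E_*=E_\pm(\lambda)$.

Finally, the Feynman--Hellmann formula and the periodicity of
$\overline{\phi^1}D_0\phi^1$ give
$\partial_sE_{n_0}(\theta_1,0)=M_{11}$. Hence
\[
\pm(E_*-E_\pm)\le\pm\bigl(E_{n_0}(\theta_1,s)-E_\pm\bigr)
=-\lambda|\alpha|M_{11}+O(\lambda^2)<0 .\qedhere
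\]
\end{proof}

Let $\Lambda_L(x)$ be the open cube of side $L$ and center $x$, and
identify $\T_L$ with $\Lambda_L=\Lambda_L(0)$. In probabilistic
statements about $H_L(\lambda\omega)$, the $\omega_j$, $j\in\Z_L^d$, are
independent with density $\rho$.

\begin{thm}\label{initialest}
With probability at least $1-L^dp^{\lfloor L^{1/4}\rfloor}$, the
resolvent $R=(H_L(\lambda\omega)-E_\pm(\lambda))^{-1}$ exists and
\[
\|\chi_{\Lambda_L\setminus\Lambda_{2L/3}}\,R\,\chi_{\Lambda_{L/3}}\|
\le C\lambda^{-1}\sqrt L\;e^{-c\lambda\sqrt L}.
\]
\end{thm}

\begin{proof}
With the stated probability, $\omega$ is $\lfloor L^{1/4}\rfloor$-dense.
Lemma \ref{gap} then gives $\|R\|\le1/\delta$ with
$\delta=c\lambda L^{-1/2}$. By \eqref{basic}, the norm of $R$ from $L^2$
to $W^{1,2}$ is at most $C/\delta$.

We now use the argument of Combes and Thomas \cite{CT}. Choose
$w\in C^\infty(\T_L)$, equal to $0$ on $\Lambda_{L/3}$ and to $L$ outside
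$\Lambda_{2L/3}$, with $|\nabla w|+|\Delta w|\le C$. For $0<\beta\le1$,
conjugation of $H_L(\lambda\omega)$ by $e^{\beta w}$ adds a first-order
operator $Y$ with coefficients $O(\beta)$. If $\beta$ is a small constant
times $\delta$, then $\|YR\|\le1/2$, and
$e^{\beta w}Re^{-\beta w}=R(1+YR)^{-1}$ has norm at most $2/\delta$. The
norm in the theorem is therefore at most $2\delta^{-1}e^{-\beta L}$.
\end{proof}

\section{The Wegner Estimate near the Band Edge}\label{wegner}

Theorem \ref{key} with $s=0$ and $t=1$ shows that the eigenvalues near
$E_\pm$ increase when all the coupling constants are raised together.
This is all that Wegner's argument requires.

\begin{thm}\label{wegnerest}
There is $\kappa>0$ such that, for $0<\lambda\le\kappa$,
$|E-E_\pm|\le\kappa$, $\eta>0$, and $L\ge1$,
\[
\PP\{\dist(E,\sigma(H_L(\lambda\omega)))\le\eta\}
\le C\lambda^{-1}\eta\,L^{2d}.
\]
\end{thm}

\begin{proof}
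1. Let $\|q\|_\infty\le2\kappa\le\varepsilon$, and let $\psi$ be a
normalized eigenfunction of $H_L(q)$ with eigenvalue within $2\kappa$ of
$E_\pm$. By \eqref{basic},
$K_0[\psi]\le\|(H_L(0)-E_\pm)\psi\|\le C\kappa$. If we fix $\kappa$ small
enough, Theorem \ref{key} gives a constant $v>0$ with
\begin{equation}\label{speed}
\sum_j\partial_jh_q[\psi]\ge c(1-C\kappa)-C\kappa\ge v .
\end{equation}

\noindent
2. Put $\tau=3\eta/v$. We may assume that $\eta,\tau<\kappa$, since
otherwise the bound is trivial for large $C$. The ordered eigenvalues
$\mu_n(x)$ of $H_L(\lambda\omega+x)$, $0\le x\le\tau$, are continuous and
piecewise analytic. By \eqref{speed} and the Feynman--Hellmann formula,
$\mu_n'\ge v$ wherever $|\mu_n-E|\le\kappa$. Hence $\mu_n(0)\ge E-\eta$
implies $\mu_n(\tau)>E+\eta$. If $\mathcal N(q)$ counts the eigenvalues
of $H_L(q)$ in $(-\infty,E+\eta]$, it follows that
\begin{equation}\label{count}
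\#\{n:|\mu_n(0)-E|\le\eta\}\le
\mathcal N(\lambda\omega)-\mathcal N(\lambda\omega+\tau).
\end{equation}

\noindent
3. By \eqref{basic} and comparison with the Laplacian,
$0\le\mathcal N\le CL^d$. Shifting one variable at a time shows that the
joint densities of $\omega$ and $\omega+\tau/\lambda$ differ in $L^1$ by
at most $L^d\|\rho'\|_{L^1}\tau/\lambda$. So the right side of
\eqref{count} has expectation at most $CL^{2d}\tau/\lambda$.
\end{proof}

\noindent
{\bf Remark.} Unlike the estimate in \cite{GHK}, this one does not
require $E$ to lie outside $\sigma(H_0)$. Step 3 is the only place where
the regularity of $\rho$ is used. Bounded variation is enough there, so
uniform distributions are also allowed.

\section{Proof of the Localization Theorem}\label{localization}

What remains is routine and does not involve monotonicity.

\subsection{The Multiscale Analysis}

We quote the theorem of Germinet and Klein \cite[Theorems 3.4 and
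3.11]{GK}; see also \cite[sections 4--6]{Kle}. Let $H_\omega$ be a
$\Z^d$-ergodic self-adjoint operator on $L^2(\R^d)$ with almost sure
spectrum $\Sigma$. A \emph{box} is a cube $\Lambda=\Lambda_L(x)$ with
$x\in\Z^d$ and $L\in2\N$. Only large boxes matter, and we take $L\ge4$.
Put $\Lambda^\circ=\Lambda_{L-3}(x)$, and let $\Gamma_\Lambda$ be the
characteristic function of the belt
$\Lambda_{L-1}(x)\setminus\Lambda^\circ$. Suppose we are given a
measurable, translation covariant family of random self-adjoint operators
$H_\Lambda$ on $L^2(\Lambda)$, and write $R_\Lambda=(H_\Lambda-E)^{-1}$.

Let $T=(1+|x|^2)^\nu$ with $\nu>d/4$, and let $\mathcal D_+$ be the set
of $\varphi\in D(H_\omega)$ with $T\varphi,TH_\omega\varphi\in L^2$. A
\emph{generalized eigenfunction} at $E$ is a function $\psi\neq0$ such
that $T^{-1}\psi\in L^2$ and $\langle(H_\omega-E)\varphi,\psi\rangle=0$
for all $\varphi\in\mathcal D_+$. Consider the following conditions on a
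bounded open interval $I$. The constants are uniform in the boxes and in
$E\in I$, and resolvent bounds are required whenever the resolvents
exist.

\begin{enumerate}
\item[(a)] The $H_\Lambda$ for boxes more than a fixed distance apart are
independent.
\item[(b)] $\EE\tr\chi_I(H_\Lambda)\le CL^d$.
\item[(c)] $\PP\{\dist(E,\sigma(H_\Lambda))\le\eta\}\le C\eta L^{2d}$ for
all $\eta>0$.
\item[(d)] Almost surely, for boxes $\Lambda'\subset\Lambda^\circ$ and
cubes $S\subset(\Lambda')^\circ$,
\[
\|\Gamma_\Lambda R_\Lambda\chi_S\|\le
C\|\Gamma_{\Lambda'}R_{\Lambda'}\chi_S\|\,
\|\Gamma_\Lambda R_\Lambda\Gamma_{\Lambda'}\| .
\]
\item[(e)] Almost surely, for generalized eigenfunctions $\psi$ at $E$
and cubes $S\subset\Lambda^\circ$,
\begin{equation}\label{edi}
\|\chi_S\psi\|\le C\|\Gamma_\Lambda R_\Lambda\chi_S\|\,
\|\Gamma_\Lambda\psi\| .
\end{equation}
\item[(f)] Almost surely, $\mathcal D_+$ is a core for $H_\omega$ and is
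dense in $L^2(T^2dx)$. Moreover,
$\EE[(\tr T^{-1}f(H_\omega)T^{-1})^2]<\infty$ for some bounded continuous
$f>0$.
\end{enumerate}

\noindent
These are the conditions called IAD, NE, W (with volume exponent $2$),
SLI, EDI, and SGEE in \cite{GK}.

\begin{thm}[Germinet and Klein]\label{msa}
Assume (a)--(f), and let $E\in\Sigma\cap I$. Suppose that, for some
$\vartheta>2d$,
\[
\PP\bigl\{E\notin\sigma(H_{\Lambda_L}),\
\|\Gamma_{\Lambda_L}R_{\Lambda_L}\chi_{\Lambda_{L/3}}\|\le L^{-\vartheta}
\bigr\}\longrightarrow1
\]
as $L\to\infty$ in $6\N$. Then there is an open interval containing $E$
in which, almost surely, $H_\omega$ has pure point spectrum and
$\|\chi_{\Lambda_1(x)}\psi\|$ decays exponentially in $x$ for every
eigenfunction $\psi$.
\end{thm}

\subsection{Verification of the Conditions}

Fix a small $\lambda>0$, and let $H_\omega=H_\omega(\lambda)$ and
$I=(E_\pm-\kappa,E_\pm+\kappa)$. Constants may now depend on $\lambda$.
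Choose an integer $N$ with $\supp u\subset\Lambda_{N/2}$. Since
$H_\omega$ is also $N\Z^d$-ergodic, we may apply Theorem \ref{msa} with
$N$ as the unit of length. In the original coordinates, boxes then have
$x\in N\Z^d$ and $L\in2N\N$, with $\Lambda^\circ=\Lambda_{L-3N}(x)$ and
belt $\Lambda_{L-N}(x)\setminus\Lambda^\circ$.

Let $H_\Lambda=H_L(\lambda\omega^\Lambda)$, where $\omega^\Lambda$ is the
periodic extension of the $\omega_j$ with $j\in x+[-L/2,L/2)^d$. By the
choice of $N$, the coefficients of $H_\Lambda$ and $H_\omega$ agree on
$\Lambda_{L-N}(x)$. Condition (a) is clear, (b) follows from
\eqref{basic} by comparison with the Laplacian, and (c) is Theorem
\ref{wegnerest}.

For (d) and (e), we prove \eqref{edi} for any $\psi\in L^2(\Lambda)$ such
that $\langle(H_\omega-E)\varphi,\psi\rangle=0$ whenever
$\varphi\in D(H_\omega)$ has compact support in $\Lambda$. Take a smooth
cutoff $\zeta$, equal to $1$ on $\Lambda_{L-5N/2}(x)$ and to $0$ outside
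$\Lambda_{L-3N/2}(x)$, with derivatives bounded uniformly in $L$. Put
$\xi=R_\Lambda\chi_S\psi$. Then
$(H_\omega-E)\zeta\xi=\chi_S\psi+[H_\Lambda,\zeta]\xi$, so the choice
$\varphi=\zeta\xi$ gives
\[
\|\chi_S\psi\|^2\le\|[H_\Lambda,\zeta]\xi\|\,\|\Gamma_\Lambda\psi\|
\le C\|\Gamma_\Lambda\xi\|\,\|\Gamma_\Lambda\psi\| .
\]
The last step is Caccioppoli's inequality, which applies because
$(H_\Lambda-E)\xi=0$ on the belt. Since $\|\Gamma_\Lambda\xi\|\le
\|\Gamma_\Lambda R_\Lambda\chi_S\|\,\|\chi_S\psi\|$, this proves
\eqref{edi}, and hence (e). For (d), apply the same bound in $\Lambda'$
to the functions in the range of $R_\Lambda\Gamma_\Lambda$, and take
adjoints.

The first part of (f) holds because
$C_0^\infty(\R^d)\subset\mathcal D_+$. For the second, take $f(E)=e^{-E}$
for $E\ge-\|V_0\|_\infty$. The diamagnetic inequality \cite{S},
\begin{equation}\label{dia}
|e^{-tH_\omega}\psi|\le e^{t\|V_0\|_\infty}e^{t\Delta}|\psi|,
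\end{equation}
bounds the Hilbert--Schmidt norm of $e^{-H_\omega/2}T^{-1}$ by
$C\|T^{-1}\|_{L^2}$, uniformly in $\omega$.

\subsection{Conclusion}

By Corollary \ref{location}, $E_\pm(\lambda)$ lies in
$\Sigma(\lambda)\cap I\cap(E_-,E_+)$ for all sufficiently small
$\lambda>0$. For large $L$ the belt lies outside $\Lambda_{2L/3}$, so
Theorem \ref{initialest} gives the remaining hypothesis of Theorem
\ref{msa} at $E=E_\pm(\lambda)$, for every $\vartheta$. Thus the spectrum
is almost surely pure point in an open interval around $E_\pm(\lambda)$,
with exponentially decaying eigenfunctions. The decay is also pointwise,
by \eqref{dia} applied to $\psi=e^Ee^{-H_\omega}\psi$.

We do this at both edges, and choose $\eta(\lambda)$ so small that
$I(\lambda)$ lies in $(E_-,E_+)$ and in the union of the two open
intervals. This proves Theorem \ref{main}. \qed

\end{document}
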